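\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage[left=3.1cm,right=3.1cm,top=3.2cm,bottom=3.2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{\bfseries Uniform Lipschitz estimates for competitive systems with sublinear and non-variational coupling terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{minipage}{14cm}
\noindent{\bfseries Abstract:}
We consider the competitive system
\[
\partial_tu_i-\dv(A\nabla u_i)+\sum_{j\neq i}a_{ij}\,g_{ij}(|u_i|,|u_j|)\sgn u_i=f_i,\qquad i=1,\dots,k,
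\]
and its stationary version. The functions $g_{ij}$ are only required to be monotone, doubling and reciprocal. We prove that bounded solutions obey the Lipschitz estimate of the uncoupled linear equation, with a constant that does not depend on the size of the couplings. This gives the optimal uniform regularity under strong sublinear competition, a problem left open by Soave, Tavares, Terracini and Zilio. The estimate also covers non-variational systems, sign-changing solutions, arbitrary interaction graphs, and parabolic flows. Without reciprocity even equicontinuity fails.

\qquad The proof uses no frequency function and no cancellation between the equations. We truncate two competitors at the height of their overlap, apply an Alt--Caffarelli--Friedman estimate to the truncations, and reduce the system to one scalar differential inequality.

\qquad For Schr\"odinger systems with coupling energy $|\beta|u^{\sigma_1+1}v^{\sigma_2+1}$ we deduce that the components overlap at a height of exact order $\delta=|\beta|^{-1/(\sigma_1+\sigma_2+2)}$. In the sublinear case, each component has a dead core that contains every point where the other one exceeds $C\delta$.
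\end{minipage}

\section{Introduction}

\subsection{Backgrounds and problems}

Standing waves in mixtures of Bose--Einstein condensates and in nonlinear optics lead to the system
\begin{equation}\label{NLS}
\left\{\begin{aligned}
-\Delta u+K_1(x)u&=\mu u^{p-1}+(\sigma_1+1)\beta u^{\sigma_1}v^{\sigma_2+1},\quad x\in\R^N,\\
-\Delta v+K_2(x)v&=\nu v^{p-1}+(\sigma_2+1)\beta u^{\sigma_1+1}v^{\sigma_2},\quad x\in\R^N,
\end{aligned}\right.
\end{equation}
where $u,v\geq0$, $p>2$ and $\sigma_1,\sigma_2>0$. When $\beta<0$ the two components repel each other and tend to occupy different regions. Peng and Wang \cite{PW} built infinitely many such segregated solutions in the cubic case. Guo and Zhang \cite{GZ} did so for sublinear couplings, $\sigma_j\in(0,1)$. They found that their solutions have dead cores, that is, open sets on which one component vanishes, and they observed that the two supports must nevertheless overlap. Related constructions for critical systems appear in \cite{GZ2,GGZ}. Tavares, Verzini and Yu \cite{TVY} then showed that dead cores are the rule for large $|\beta|$: in a bounded family of solutions in which one component persists, the others vanish on a ball of fixed radius.

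These results do not describe the transition from one component to the other. How large are the components where they overlap, and how far do the dead cores extend? Both questions lead to the basic regularity problem of the subject, which is to estimate solutions independently of the strength of the competition. Segregated limits have corners, as in $(x_1^+,x_1^-)$, so a Lipschitz bound is the best one can hope for.

This problem has mostly been studied for the model
\begin{equation}\label{model}
-\Delta u_i=f_i-\kappa\sum_{j\neq i}a_{ij}|u_i|^{\sigma-1}u_i|u_j|^{\sigma'},\qquad \kappa\to+\infty.
\end{equation}
For the Lotka--Volterra coupling $\sigma=\sigma'=1$, uniform H\"older and Lipschitz bounds were developed in \cite{CTV,CKL,WZ,SZ}. Z.~Zhang \cite{Zh} has treated couplings of this type with $a_{ij}\neq a_{ji}$. For the Gross--Pitaevskii coupling $\sigma=1$, $\sigma'=2$ with $a_{ij}=a_{ji}$, uniform H\"older bounds are due to Caffarelli and Lin \cite{CL} for minimizers, to Noris, Tavares, Terracini and Verzini \cite{NTTV} for general positive solutions, and to Dancer, Wang and Zhang \cite{DWZ} for the parabolic system. The optimal Lipschitz bound for positive stationary solutions is the theorem of Soave and Zilio \cite{SZ}. Dias and Tavares \cite{DT} extended it to variable coefficients, for $\sigma\geq1$ and $\sigma'=\sigma+1$.

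Less is known outside these cases. Soave, Tavares, Terracini and Zilio \cite{STTZ} allowed every $\sigma>0$ with $\sigma'=\sigma+1$, sign-changing solutions, and groups of components that do not compete. They proved uniform H\"older bounds, which are the tool used in \cite{TVY}, and they stated the uniform Lipschitz bound as an open problem. The proofs in the variational case rest on the Almgren frequency formula, and those in the Lotka--Volterra case on cancellations between the equations. Neither tool is available for a general Gross--Pitaevskii system with $a_{ij}\neq a_{ji}$. There the only result we know is the planar equicontinuity theorem of Wei and Weth \cite{WW}.

We show that none of this structure is needed. As in \cite{SZ}, we normalize the Lipschitz norm to be one and argue by blow-up. Under this normalization, two competitors can overlap only below a certain height. Their truncations at that height have disjoint supports, so the Alt--Caffarelli--Friedman method \cite{ACF} applies to them directly, and no monotonicity formula for the system has to be proved. It follows that the coupling terms are small in a scale invariant sense. Each component then satisfies a scalar inequality of the type met in combustion theory \cite{BCN}, which we handle with a barrier. Applying a two-phase monotonicity formula to truncations is an idea of Caffarelli \cite{Ca} for a scalar singular perturbation problem; see also \cite{CLW}.

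\subsection{Main results}

For $z=(x,t)$ and $z'=(x',t')$ put $d(z,z')=|x-x'|+|t-t'|^{1/2}$, and let
\[
Q_r(z)=B_r(x)\times(t-r^2,t],\qquad Q_r=Q_r(0),\qquad [w]_D=\sup_{z\neq z'\in D}\frac{|w(z)-w(z')|}{d(z,z')}.
\]
For $u=(u_1,\dots,u_k)$, a norm or seminorm of $u$ means the largest one among the components. We take $N\geq2$ and consider real-valued bounded weak solutions of
\begin{equation}\label{sys}
\partial_tu_i-\dv(A\nabla u_i)+\sum_{j\neq i}a_{ij}(x,t)\,g_{ij}(|u_i|,|u_j|)\sgn u_i=f_i(x,t),\qquad i=1,\dots,k,
\end{equation}
with bounded $f_i$. We assume that, for some $\Lambda\geq1$ and all $i\neq j$:
\begin{itemize}
\item[(A)] $A(x,t)$ is symmetric, $\Lambda^{-1}I\leq A\leq\Lambda I$ and $[A]\leq\Lambda$. The $a_{ij}$ are measurable and $\Lambda^{-1}\leq a_{ij}\leq\Lambda$.
\item[(G1)] $g_{ij}:[0,\infty)^2\to[0,\infty)$ is continuous, nondecreasing in each variable, and zero when one variable is zero.
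\item[(G2)] $g_{ij}(2s_1,2s_2)\leq\Lambda\, g_{ij}(s_1,s_2)$ for all $s_1,s_2\geq0$.
\item[(G3)] $g_{ij}(s_1,s_2)\leq\Lambda\, g_{ji}(s_2,s_1)$ whenever $s_2\leq s_1$.
\end{itemize}
The reciprocity condition (G3) says that the larger of two components is absorbed at most $\Lambda$ times as fast as the smaller one. Multiplying $g_{ij}$ and $g_{ji}$ by a common factor in $[0,\infty)$ does not change $\Lambda$. Thus every pair has its own competition parameter, which may be zero or arbitrarily large.

For instance, the assumptions hold for
\[
g_{ij}(s_1,s_2)=\kappa_{ij}s_1^{p_{ij}}s_2^{q_{ij}},\qquad 0<p_{ij}\leq q_{ji},\quad p_{ij}+q_{ij}=p_{ji}+q_{ji},\quad 0\leq\kappa_{ij}\leq\Lambda\kappa_{ji},
\]
provided that $2^{p_{ij}+q_{ij}}\leq\Lambda$. This includes \eqref{NLS} with $\beta<0$, the system of \cite{STTZ}, and \eqref{model} for all $0<\sigma\leq\sigma'$ and all positive matrices $(a_{ij})$.

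Our main results are as follows. In the first one, the data and the solution do not depend on $t$.

\begin{thm}\label{thmE}
Suppose that {\rm (A)} and {\rm (G1)}--{\rm (G3)} hold.
\begin{itemize}
\item[\rm(i)] Every bounded stationary solution of \eqref{sys} in $B_1$ satisfies
\[
\|\nabla u\|_{L^\infty(B_{1/2})}\leq C\big(\|u\|_{L^\infty(B_1)}+\|f\|_{L^\infty(B_1)}\big),\qquad C=C(N,k,\Lambda).
\]
\item[\rm(ii)] If $\Omega$ is a bounded $C^{1,1}$ domain, every stationary solution with $u_i\in H_0^1(\Omega)\cap L^\infty(\Omega)$ satisfies
\[
\|\nabla u\|_{L^\infty(\Omega)}\leq C\|f\|_{L^\infty(\Omega)},\qquad C=C(N,k,\Lambda,\Omega).
\]
\end{itemize}
\end{thm}

A reaction term $f_i(x,u)$ that is bounded for bounded $u$ can be treated as a given function of $x$. Hence Theorem \ref{thmE} solves the Lipschitz problem of \cite{STTZ}, both in the interior and up to the boundary. We obtain it from the parabolic estimate below, which to our knowledge is new even for the symmetric cubic coupling.

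\begin{thm}\label{thmP}
Suppose that {\rm (A)} and {\rm (G1)}--{\rm (G3)} hold. Every bounded solution of \eqref{sys} in $Q_1$ satisfies
\[
[u]_{Q_{1/2}}\leq C\big(\|u\|_{L^\infty(Q_1)}+\|f\|_{L^\infty(Q_1)}\big),\qquad C=C(N,k,\Lambda).
\]
\end{thm}

\begin{remark}
Condition (G3) cannot be dropped. In Appendix \ref{app} we give a bounded family of solutions of a three-component system with constant coefficients that satisfies all the other assumptions and is not equicontinuous. We also make essential use of the fact that all components have the same principal part.
\end{remark}

\begin{remark}
If $A=I$, the class of systems is invariant under all dilations. Theorem \ref{thmE} then shows that, when $f=0$, an entire stationary solution of linear growth has bounded gradient, and one with $|u(x)|=o(|x|)$ is constant.
\end{remark}

We now return to \eqref{NLS} and answer the two questions raised above.

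\begin{thm}\label{thmD}
Let $K_1,K_2\in L^\infty(\R^N)$, $\mu,\nu\in\R$, $p>2$, $\sigma_1,\sigma_2>0$ and $M>0$. Let $(u,v)$ solve \eqref{NLS} with $\beta<0$ and $0\leq u,v\leq M$, and put
\[
\delta=|\beta|^{-1/(\sigma_1+\sigma_2+2)}.
\]
The following statements hold with constants independent of $\beta$ and of the solution.
\begin{itemize}
\item[\rm(i)] $|\nabla u|+|\nabla v|\leq C$ and $\min\{u,v\}\leq C\delta$ in $\R^N$.
\item[\rm(ii)] If $\sigma_2<1$, then $v=0$ in $\{u\geq C\delta\}$. If $\sigma_1<1$, then $u=0$ in $\{v\geq C\delta\}$.
\item[\rm(iii)] Given $R,m>0$, there are $c,\beta_0>0$ such that, if $|\beta|\geq\beta_0$ and both $u$ and $v$ have supremum at least $m$ in a ball $B_R(y)$, then
\[
\sup_{B_{2R}(y)}\min\{u,v\}\geq c\,\delta.
\]
\end{itemize}
\end{thm}

By (iii), the order $\delta$ in (i) and (ii) is optimal for every family in which both components persist in a ball of fixed radius. For $\sigma_1=\sigma_2=1$, the order $|\beta|^{-1/4}$ is known from \cite{BLWZ,SZ2}. For sublinear couplings, (ii) sharpens the dead core theorem of \cite{TVY} in the case of \eqref{NLS}, and (iii) is a quantitative form of the observation in \cite{GZ} that the supports overlap.

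\subsection{Organization}
Section 2 contains the normalizations and the linear tools. In Section 3 we estimate the overlap of two competitors. Section 4 reduces the system to a scalar inequality and proves the decay of the Lipschitz seminorm. The three theorems are proved in Section 5, and the counterexample is given in the appendix.

\section{Preliminaries}

We write $\cL w=\dv(A\nabla w)-\partial_tw$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $N$, $k$ and $\Lambda$. For the linear parabolic theory we refer to \cite{Li}.

\subsection{Normalizations}

The coupling terms of a bounded solution are bounded. Hence $u_i\in W^{2,1}_{q,\mathrm{loc}}$ for every $q<\infty$, the functions $u_i$ and $\nabla u_i$ are continuous, and $[u]_{Q_\rho}<\infty$ for $\rho<1$. We use these facts only qualitatively. By Kato's inequality, for every $j\neq i$,
\begin{equation}\label{kato}
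\cL|u_i|\geq\Lambda^{-1}g_{ij}(|u_i|,|u_j|)-|f_i|,\qquad \cL u_i^\pm\geq-|f_i|
\end{equation}
in the weak sense.

If $0<r\leq1$ and $\lambda>0$, then $\lambda^{-1}u(x_0+rx,t_0+r^2t)$ solves a system of the form \eqref{sys}, whose couplings and right-hand sides are
\begin{equation}\label{scale}
\frac{r^2}{\lambda}\,g_{ij}(\lambda s_1,\lambda s_2),\qquad \frac{r^2}{\lambda}\,f_i(x_0+rx,t_0+r^2t).
\end{equation}
The new system satisfies (A) and (G1)--(G3) with the same $\Lambda$.

Let $P=\R^N\times(-\infty,0]$. Given operators $\cL_n$ as in (A), points $z_n=(x_n,t_n)\in Q_{3/4}$, radii $r_n\to0$ and functions with $[w_n]_{Q_{7/8}}\leq1$, the \emph{blow-ups} of $w_n$ at $(z_n,r_n)$ are
\[
\tilde w_n(x,t)=r_n^{-1}w_n(x_n+r_nx,t_n+r_n^2t).
\]
Their domains exhaust $P$. If $\tilde w_n(0)$ is bounded, a subsequence converges locally uniformly to a function $W$ with $[W]_P\leq1$. The rescaled operators satisfy $\tilde\cL_n\tilde w_n=r_n\cL_nw_n$ at corresponding points. Along a subsequence their matrices converge to a constant matrix $A_\infty$, and the spatial gradients of these matrices tend to zero. We put
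\[
\cH=\dv(A_\infty\nabla\,\cdot\,)-\partial_t,
\]
denote by $\Phi(x,t)$ its Gaussian fundamental solution, and use the words caloric and subcaloric with respect to $\cH$. We pass to subsequences without comment. The maximum principle holds for subcaloric functions with $[W]_P<\infty$: if such a function is nonpositive at some time, it is nonpositive at all later times.

\subsection{Basic estimates}

\begin{lem}\label{lemcomp}
Let $w$ be continuous with $0\leq w\leq h$ and $\cL w\geq G(w)-F$ in $Q_r(z_0)$, where $r\leq1$, $h$ and $F$ are nonnegative constants, and $G$ is continuous and nondecreasing with $G(0)=0$. Then
\[
G(w(z_0))\leq Chr^{-2}+F.
\]
\end{lem}

\begin{proof}
For $s\geq0$, the function $\psi=s+hr^{-2}(|x-x_0|^2+t_0-t)$ satisfies $\cL\psi\leq Chr^{-2}$, and $\psi\geq h$ on the parabolic boundary. If the conclusion fails, there is $s\in[0,w(z_0))$ with $G(s)>Chr^{-2}+F$. Then $\cL(w-\psi)\geq0$ in $\{w>\psi\}$, so $w\leq\psi$. At $z_0$ this reads $w(z_0)\leq s$, a contradiction.
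\end{proof}

The only deep tool that we use is the localized almost monotonicity formula of Matevosyan and Petrosyan \cite{MP}, which extends \cite{ACF,CJK,EP}. It holds for double Dini continuous coefficients, and in particular under (A).

\begin{thm}[\cite{MP}]\label{thmMP}
Let $A(0)=I$, and let $w_1,w_2$ be continuous in $Q_1$ with $0\leq w_l\leq1$, $\cL w_l\geq-1$ and $w_1w_2=0$. Fix a smooth cutoff $\chi(x)$, equal to $1$ in $B_{1/2}$ and supported in $B_{3/4}$. There are $C,r_0>0$ such that, for $0<r\leq r_0$,
\[
\frac1{r^4}\prod_{l=1}^2\int_{-r^2}^0\int_{\R^N}|\nabla(\chi w_l)|^2\,\frac{e^{-|x|^2/(4|t|)}}{|t|^{N/2}}\,dx\,dt\leq C.
\]
\end{thm}

Let $S\subset\R^N\times(-\infty,0)$ be compact and $S_r=\{(rx,r^2t):(x,t)\in S\}$. The Gaussian weight is at least $c_Sr^{-N}$ on $S_r$. Hence there are $C_S,r_S>0$ such that
\begin{equation}\label{acf}
\iint_{S_r}|\nabla w_1|^2\iint_{S_r}|\nabla w_2|^2\leq C_S\,r^{2N+4}\qquad\text{for }0<r\leq r_S.
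\end{equation}
By a linear change of the variable $x$ and a fixed dilation, \eqref{acf} also holds when $A(0)\neq I$.

\begin{lem}\label{lemdich}
Let $\eps_n\to0$, and suppose that in $Q_{7/8}$, for $l=1,2$,
\[
[w_{l,n}]\leq1,\qquad 0\leq w_{l,n}\leq\eps_n,\qquad \cL_nw_{l,n}\geq-\eps_n,\qquad w_{1,n}w_{2,n}=0.
\]
If the blow-ups of $w_{1,n},w_{2,n}$ at $(z_n,r_n)$ converge to $W_1,W_2$, then $W_1\equiv0$ or $W_2\equiv0$.
\end{lem}

\begin{proof}
Apply \eqref{acf} to $\eps_n^{-1}w_{l,n}(x_n+x/8,t_n+t/64)$ with $r=8r_n$. For large $n$ we obtain
\[
\iint_S|\nabla\tilde w_{1,n}|^2\iint_S|\nabla\tilde w_{2,n}|^2\leq C_S\,\eps_n^4.
\]
By lower semicontinuity, one of $\nabla W_1$, $\nabla W_2$ vanishes on $S$. Letting $S$ increase, we find that one of them, say $\nabla W_2$, vanishes in $P$. Both limits are subcaloric, so $W_2$ is a nonincreasing function of $t$ alone. If $W_2\not\equiv0$, it is positive at all sufficiently negative times. Then $W_1=0$ at those times, and $W_1\equiv0$ by the maximum principle.
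\end{proof}

\begin{lem}\label{lemliou}
Let $U,V\geq0$ satisfy $[U]_P,[V]_P\leq1$ and $U(0),V(0)\geq\theta>0$. Put $E=\{\min\{U,V\}>\theta/2\}$, and suppose that $\cH U\geq c_0\mathbf 1_E$ and $\cH V\geq c_0\mathbf 1_E$ for some $c_0>0$. Then $U$ and $V$ are both unbounded.
\end{lem}

\begin{proof}
By symmetry it suffices to exclude $M:=\sup_PV<\infty$. Testing the inequality for $V$ with a cutoff at scale $r$ gives
\begin{equation}\label{dens1}
|E\cap Q_r|\leq Cc_0^{-1}Mr^N=o(|Q_r|)\qquad\text{as }r\to\infty.
\end{equation}
The function $M-V$ is bounded, nonnegative and supercaloric. Thus, for every $z_0\in P$ and $t<t_0$,
\[
\int_{\R^N}\Phi(x_0-y,t_0-t)\,(M-V)(y,t)\,dy\leq M-V(z_0).
\]
Fix $\tau\in(0,1)$ and take $t=-\tau r^2$. For large $r$, the kernel is at least $c(\tau)r^{-N}$ on $B_r$. Since $M-V(z_0)$ can be made arbitrarily small,
\[
r^{-N}\int_{B_r}(M-V)(y,-\tau r^2)\,dy\to0\qquad\text{as }r\to\infty.
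\]
We integrate in $\tau$ by dominated convergence. As $M\geq\theta$, this yields
\begin{equation}\label{dens2}
|\{V\leq\theta/2\}\cap Q_r|=o(|Q_r|).
\end{equation}
The subcaloric function $W=(U-\theta/2)^+$ vanishes outside $E\cup\{V\leq\theta/2\}$. By the local maximum estimate, \eqref{dens1} and \eqref{dens2},
\[
\sup_{Q_{r/2}}W\leq\frac C{|Q_r|}\iint_{Q_r}W\leq o(1)\sup_{Q_r}W.
\]
Since $W(0)>0$, the function $W$ grows faster than any power of $r$. This contradicts $[U]_P\leq1$.
\end{proof}

\section{The overlap of two competitors}

\subsection{Problem setting}

In this section $u$ is a solution of \eqref{sys} such that
\begin{equation}\label{norm}
[u]_{Q_1}\leq1,\qquad \|u\|_{L^\infty(Q_1)}\leq1,\qquad\|f\|_{L^\infty(Q_1)}\leq1.
\end{equation}
We fix $i\neq j$ with $g_{ij}\not\equiv0$ and write
\[
U=|u_i|,\qquad V=|u_j|,\qquad \mathcal G=g_{ij}(U,V)+g_{ji}(V,U).
\]
By (G1) and (G2), $g_{ij}(s,s)>0$ for every $s>0$. So there is a unique $\delta=\delta_{ij}>0$ with
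\begin{equation}\label{delta}
\delta\,g_{ij}(\delta,\delta)=1.
\end{equation}
By (G3), $g_{ij}(s,s)$ and $g_{ji}(s,s)$ agree up to a factor $\Lambda$. Monotonicity and doubling then give, for every $\theta>0$,
\begin{align}
g_{ij}(U,V),\ g_{ji}(V,U)&\geq c(\theta)/\delta&&\text{where }\min\{U,V\}\geq\theta\delta,\label{low}\\
\mathcal G&\leq C/\delta&&\text{where }\max\{U,V\}\leq\delta.\label{up}
\end{align}

\subsection{A priori estimates}

\begin{lem}\label{lemminor}
Let $z\in Q_{7/8}$ be such that $V(z)\leq U(z)=:s$ and $s>0$. Put $Q=Q_{s/16}(z)$. Then $U\geq s/2$ in $Q$, and
\begin{equation}\label{minor}
\mathcal G(z)\leq C\Big(s^{-2}\sup_QV+\sup_Q|f_j|\Big).
\end{equation}
The same holds with the roles of $i$ and $j$ exchanged. Moreover, there is $C_0=C_0(N,k,\Lambda)$ such that
\begin{equation}\label{crude}
\mathcal G\leq\frac{C}{\delta+U+V}\qquad\text{and}\qquad\min\{U,V\}\leq C_0\delta\qquad\text{in }Q_{7/8}.
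\end{equation}
\end{lem}

\begin{proof}
By \eqref{norm} we have $Q\subset Q_1$, and $U\geq s/2$, $V\leq2s$ in $Q$. Hence \eqref{kato} gives
\[
\cL V\geq\Lambda^{-1}g_{ji}(V,s/2)-\sup_Q|f_j|\qquad\text{in }Q.
\]
By Lemma \ref{lemcomp}, $g_{ji}(V(z),s/2)$ is bounded by the right-hand side of \eqref{minor}. By (G1) and (G2), so is $g_{ji}(V(z),s)$. By (G3), so is $g_{ij}(s,V(z))$. This proves \eqref{minor}.

Since $V\leq 2s$ in $Q$ and $|f_j|\leq1\leq1/s$, we deduce that $\mathcal G\leq C/\max\{U,V\}$ in $Q_{7/8}$. Together with \eqref{up}, this is the first inequality in \eqref{crude}. At a point where $\min\{U,V\}\geq\delta$, we have $\mathcal G\geq1/\delta$ by \eqref{delta}. The first inequality then implies the second.
\end{proof}

\subsection{Improvement by truncation}

If the solution is small compared with its Lipschitz bound, the constant $C_0$ can be replaced by a small one.

\begin{lem}\label{lemimprove}
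For every $\theta>0$ there is $\eps=\eps(\theta,N,k,\Lambda)>0$ such that, if \eqref{norm} holds and $\|u\|_{L^\infty(Q_1)},\|f\|_{L^\infty(Q_1)}\leq\eps$, then
\[
\min\{U,V\}\leq\theta\delta\qquad\text{in }Q_{3/4}.
\]
\end{lem}

\begin{proof}
Otherwise there are systems and solutions with $\eps_n\to0$, and points $z_n\in Q_{3/4}$ such that
\[
\min\{U_n(z_n),V_n(z_n)\}>\theta\delta_n.
\]
In particular $\delta_n\leq\eps_n/\theta\to0$. Comparing \eqref{low} with \eqref{crude} at $z_n$, we get $U_n(z_n)+V_n(z_n)\leq C(\theta)\delta_n$. So the blow-ups $\tilde U_n,\tilde V_n$ at $(z_n,\delta_n)$ converge to functions $\tilde U,\tilde V$ on $P$ with $\tilde U(0),\tilde V(0)\geq\theta$.

By \eqref{kato} and \eqref{low}, both $\tilde\cL_n\tilde U_n$ and $\tilde\cL_n\tilde V_n$ are bounded below by
\[
c(\theta)\,\mathbf 1_{\{\min\{\tilde U_n,\tilde V_n\}\geq\theta/4\}}-\delta_n.
\]
Therefore $\tilde U$ and $\tilde V$ satisfy the assumptions of Lemma \ref{lemliou}, and both are unbounded.

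On the other hand, \eqref{crude} shows that the truncations
\[
w_{1,n}=(U_n-C_0\delta_n)^+,\qquad w_{2,n}=(V_n-C_0\delta_n)^+
\]
satisfy $w_{1,n}w_{2,n}=0$ in $Q_{7/8}$. They satisfy the other assumptions of Lemma \ref{lemdich} by \eqref{kato}. Their blow-ups converge to $(\tilde U-C_0)^+$ and $(\tilde V-C_0)^+$, so one of these functions vanishes identically. This is a contradiction.
\end{proof}

\section{Reduction to a scalar inequality}

A small overlap allows us to bound the coupling term in the $i$th equation by a function of $|u_i|$ alone, whose integral over $(0,\infty)$ is small. We keep the notation of Section 3.

\begin{lem}\label{lemscalar}
Assume \eqref{norm}. Let $0<\eta\leq1/4$, suppose that $\min\{U,V\}\leq\eta^2\delta$ in $Q_{3/4}$, and put $\rho=\eta\delta$. Then
\[
g_{ij}(U,V)\leq C\eta\,\frac{\rho}{(\rho+U)^2}+C\|f_j\|_{L^\infty(Q_1)}\qquad\text{in }Q_{1/2}.
\]
\end{lem}

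\begin{proof}
Where $U\leq\rho$, \eqref{crude} gives $\mathcal G\leq C/\delta=C\eta/\rho$, which suffices. Suppose that $s=U(z)>\rho$. In $Q=Q_{s/16}(z)\subset Q_{3/4}$ we have $U>\rho/2>\eta^2\delta$. Hence $V\leq\eta^2\delta=\eta\rho$ in $Q$, and the conclusion at $z$ follows from \eqref{minor}.
\end{proof}

Let $\mathcal F$ be the family of sums of at most $k$ functions of the form $s\mapsto\rho/(\rho+s)^2$, with arbitrary $\rho>0$. If $\Gamma\in\mathcal F$ and $r>0$, then $s\mapsto r\Gamma(rs)$ belongs to $\mathcal F$. Moreover,
\begin{equation}\label{Gamma}
\Gamma(s)\leq\frac ks,\qquad\int_0^\infty\Gamma(s)\,ds\leq k.
\end{equation}
These are the only properties that we use, so the numbers $\delta_{ij}$ need not be comparable to one another.

\begin{pro}\label{prorigid}
Let $w_n$ be a sequence of blow-ups of components of solutions of \eqref{sys}, converging to a function $W\geq0$. Suppose that, on domains which exhaust $P$,
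\begin{equation}\label{scalar}
|\tilde\cL_nw_n|\leq\eta_n\big(1+\Gamma_n(|w_n|)\big),\qquad\Gamma_n\in\mathcal F,\quad0<\eta_n\to0.
\end{equation}
Then $W$ is constant.
\end{pro}

\begin{proof}
By \eqref{Gamma}, $W$ is caloric in $\{W>0\}$. Being continuous and nonnegative, it is subcaloric in $P$. We may assume that $W\not\equiv0$, and it is enough to show that $W>0$ in $P$. Indeed, $\nabla W$ is then a bounded ancient caloric function, so it is constant. It is zero because $W\geq0$, and then $\partial_tW=0$ as well.

Fix $z_2=(x_2,t_2)\in P$. By the maximum principle, $W(\cdot,t_1)\not\equiv0$ for some $t_1<t_2$. Choose $x_1$ and $c_1,r_1>0$ with $W(\cdot,t_1)\geq c_1$ in $B_{r_1}(x_1)$.

\medskip\noindent\textbf{Step 1.} We construct a barrier. Let $H(x,t)=\Phi(x-x_1,t-t_1+\tau)$ and $b=H(z_2)/4$. We fix $\tau>0$ so small that $H(x,t_1)\leq b$ for $|x-x_1|\geq r_1$. Next we fix $R>|x_2-x_1|+r_1$ such that $H\leq b$ on the lateral boundary of
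\[
Z=\overline{B_R(x_1)}\times[t_1,t_2].
\]
Choose $\gamma>0$ with $\gamma\max_ZH\leq c_1/2$, and set
\[
\varphi=\gamma\Big(H-2b-b\,\frac{t-t_1}{t_2-t_1}\Big).
\]
Then $\varphi<W$ on the parabolic boundary of $Z$, and
\[
\varphi(z_2)=\gamma b>0,\qquad\cH\varphi=\frac{\gamma b}{t_2-t_1}=:2c_2>0.
\]
In particular $\tilde\cL_n\varphi\geq c_2$ in $Z$ for large $n$. The gradient $\nabla\varphi$ vanishes only on the axis $x=x_1$. There $H(x_1,t)\geq H(x_1,t_2)\geq4b$, and so $\varphi\geq\gamma b$. By compactness,
\begin{equation}\label{alt}
\max\{\varphi,|\nabla\varphi|\}\geq c_3>0\qquad\text{in }Z.
\end{equation}

\medskip\noindent\textbf{Step 2.} We absorb $\Gamma_n$ by a concave change of the unknown. Define $\Theta_n\in C^2(\R)$ by
\[
\Theta_n(0)=0,\qquad\Theta_n'(s)=\exp\Big(-\sqrt{\eta_n}\int_0^s\Gamma_n(|s'|)\,ds'\Big).
\]
By \eqref{Gamma}, $\Theta_n'\to1$ uniformly. Thus $\zeta_n=\Theta_n(w_n)$ converges to $W$ uniformly on $Z$. By \eqref{scalar} and the chain rule,
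\[
\tilde\cL_n\zeta_n\leq\Theta_n'(w_n)\Big[\eta_n+\Gamma_n(|w_n|)\big(\eta_n-\Lambda^{-1}\sqrt{\eta_n}\,|\nabla w_n|^2\big)\Big]\qquad\text{a.e. in }Z.
\]
Where $\zeta_n>c_3/2$, the factor $\Gamma_n(|w_n|)$ is bounded independently of $n$. Where $|\nabla\zeta_n|>c_3/2$, the expression that it multiplies is negative for large $n$. Consequently, for large $n$,
\begin{equation}\label{super}
\tilde\cL_n(\zeta_n-\varphi)\leq-c_2/2\qquad\text{a.e. in }O_n=\big\{\max\{\zeta_n,|\nabla\zeta_n|\}>c_3/2\big\}.
\end{equation}
The set $O_n$ is relatively open in $Z$, because $\zeta_n$ and $\nabla\zeta_n$ are continuous.

\medskip\noindent\textbf{Step 3.} For large $n$ we have $\zeta_n>\varphi$ on the parabolic boundary of $Z$. Suppose that $\zeta_n-\varphi$ has a zero in $Z$, and let $z_*$ be one with the smallest time coordinate. Then $\zeta_n=\varphi$ and $\nabla\zeta_n=\nabla\varphi$ at $z_*$, so $z_*\in O_n$ by \eqref{alt}. In a small cylinder $Q_r(z_*)$, the function $\zeta_n-\varphi$ is nonnegative and satisfies \eqref{super}. Comparison with a small positive multiple of $r^2-|x-x_*|^2-(t_*-t)$ shows that it is positive at $z_*$, which is absurd. Hence $\zeta_n>\varphi$ in $Z$. In the limit, $W(z_2)\geq\gamma b>0$.
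\end{proof}

We can now prove that the Lipschitz seminorm decays.

\begin{pro}\label{prodecay}
There is $\eps_0=\eps_0(N,k,\Lambda)\in(0,1)$ such that every solution of \eqref{sys} with
\[
[u]_{Q_1}\leq1,\qquad\|u\|_{L^\infty(Q_1)}\leq\eps_0,\qquad\|f\|_{L^\infty(Q_1)}\leq\eps_0
\]
satisfies $[u]_{Q_{1/4}}\leq1/4$.
\end{pro}

\begin{proof}
Otherwise there are systems and solutions satisfying the hypotheses with $\eps_n\to0$ in place of $\eps_0$, components $w_n$ of these solutions, and points $z_n,z_n'\in Q_{1/4}$ with $t_n'\leq t_n$, such that
\begin{equation}\label{bad}
|w_n(z_n)-w_n(z_n')|>\tfrac14d_n,\qquad d_n=d(z_n,z_n')>0.
\end{equation}
We apply Lemma \ref{lemimprove}, with $\theta$ tending to zero slowly, to each pair formed by $w_n$ and one of its competitors. Lemma \ref{lemscalar} and the equation then give
\begin{equation}\label{pre}
|\cL_nw_n|\leq\eta_n\big(1+\Gamma_n(|w_n|)\big)\qquad\text{in }Q_{1/2},
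\end{equation}
for some $\Gamma_n\in\mathcal F$ and $\eta_n\to0$.

Put $r_n=\max\{d_n,|w_n(z_n)|\}$. By \eqref{bad}, $0<r_n\leq8\eps_n\to0$. The blow-ups $\tilde w_n$ at $(z_n,r_n)$ satisfy $|\tilde w_n(0)|\leq1$, and they converge to some $W$. Since $\mathcal F$ is invariant under scaling, \eqref{pre} implies that they satisfy an inequality of the form \eqref{scalar}. By \eqref{kato}, Lemma \ref{lemdich} applies to $w_n^+$ and $w_n^-$, so $W$ does not change sign. The system is invariant under a change of sign of one component, and we may therefore assume that $W\geq0$. By Proposition \ref{prorigid}, $W$ is constant.

Let $\tilde z_n$ be the point of $P$ that corresponds to $z_n'$. Then $d(0,\tilde z_n)=d_n/r_n\leq1$, and \eqref{bad} becomes
\begin{equation}\label{bad2}
|\tilde w_n(0)-\tilde w_n(\tilde z_n)|>\tfrac14d(0,\tilde z_n).
\end{equation}
The left-hand side tends to zero, so $d_n/r_n\to0$. Hence $|\tilde w_n(0)|=1$ for large $n$, and $W\equiv1$. By \eqref{scalar} and \eqref{Gamma}, $\tilde\cL_n\tilde w_n\to0$ uniformly in $Q_1$. The interior estimates for the linear equation, applied to $\tilde w_n-1$, yield $[\tilde w_n]_{Q_{1/2}}\to0$. This contradicts \eqref{bad2}.
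\end{proof}

\section{Proof of the main results}

\subsection{Completion of the proof of Theorem \ref{thmE} and Theorem \ref{thmP}}

\begin{proof}[Proof of Theorem \ref{thmP}]
Let $M=\|u\|_{L^\infty(Q_1)}+\|f\|_{L^\infty(Q_1)}$, which we may assume to be positive. For $Q_r(z)\subset Q_{3/4}$ we use the scaling \eqref{scale} with $\lambda=r[u]_{Q_r(z)}+M/\eps_0$. The rescaled solution satisfies the assumptions of Proposition \ref{prodecay}, and therefore
\begin{equation}\label{decay}
[u]_{Q_{r/4}(z)}\leq\frac14[u]_{Q_r(z)}+\frac{M}{4\eps_0r}.
\end{equation}
Let $1/2\leq\rho<\rho'\leq3/4$ and $r=\rho'-\rho$. Take $z,z'\in Q_\rho$ with $t'\leq t$. If $d(z,z')<r/4$, then $z'\in Q_{r/4}(z)$ and $Q_r(z)\subset Q_{\rho'}$, so \eqref{decay} applies. Otherwise the difference quotient between $z$ and $z'$ is at most $8M/r$. Thus
\[
[u]_{Q_\rho}\leq\frac14[u]_{Q_{\rho'}}+\frac{CM}{\rho'-\rho}.
\]
We iterate along $\rho_n=3/4-2^{-n-2}$. Since $[u]_{Q_{3/4}}$ is finite, we obtain
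\[
[u]_{Q_{1/2}}\leq CM\sum_{n\geq0}4^{-n}2^{n}\leq CM.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
Part (i) is Theorem \ref{thmP} for solutions independent of $t$. By scaling, it gives
\begin{equation}\label{local}
|\nabla u(x)|\leq C\big(r^{-1}\|u\|_{L^\infty(B_r(x))}+r\|f\|_{L^\infty(B_r(x))}\big),\qquad0<r\leq1,
\end{equation}
whenever $u$ is a solution in $B_r(x)$. For (ii), let $\omega\in H_0^1(\Omega)$ solve $-\dv(A\nabla\omega)=1$. Then $\omega\leq C\dist(\cdot,\partial\Omega)$. By \eqref{kato} and the maximum principle, $|u_i|\leq\|f\|_{L^\infty(\Omega)}\,\omega$. It remains to use \eqref{local} with $r=\min\{1,\dist(x,\partial\Omega)\}$.
\end{proof}

\subsection{Overlap and dead cores}

\begin{proof}[Proof of Theorem \ref{thmD}]
In this proof the constants may depend on the fixed data of the theorem, but not on $\beta$. System \eqref{NLS} has the form \eqref{sys}, with $A=I$, $a_{ij}=1$ and
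\[
g_{12}(s_1,s_2)=(\sigma_1+1)|\beta|s_1^{\sigma_1}s_2^{\sigma_2+1},\qquad g_{21}(s_1,s_2)=(\sigma_2+1)|\beta|s_1^{\sigma_2}s_2^{\sigma_1+1}.
\]
Here $\Lambda$ depends only on $\sigma_1$ and $\sigma_2$. The right-hand sides $f_1=\mu u^{p-1}-K_1u$ and $f_2=\nu v^{p-1}-K_2v$ satisfy
\begin{equation}\label{flin}
|f_1|\leq C_1u,\qquad|f_2|\leq C_1v.
\end{equation}

\medskip\noindent(i) The gradient bound follows from Theorem \ref{thmE}. After division by a constant independent of $\beta$, the solution satisfies \eqref{norm} around every point. The number defined by \eqref{delta} is then a fixed multiple of $|\beta|^{-1/(\sigma_1+\sigma_2+2)}$, and \eqref{crude} gives the bound on $\min\{u,v\}$. Let $C_2$ be the constant in (i).

\medskip\noindent(ii) Let $\sigma_2<1$ and $u(x_0)\geq T\delta$, where $T>\max\{M,2,4C_2\}$ will be chosen below. Then $\delta<1$. In $B_\delta(x_0)$ we have $u\geq T\delta/2>C_2\delta$, and hence $v\leq C_2\delta$. By \eqref{flin} and the definition of $\delta$, the function $Y(y)=v(x_0+\delta y)/\delta$ satisfies $0\leq Y\leq C_2$ and
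\[
\Delta Y\geq(T/2)^{\sigma_1+1}Y^{\sigma_2}-C_1\delta^2Y\geq\big(T/2-C_1C_2^{1-\sigma_2}\big)Y^{\sigma_2}\qquad\text{in }B_1.
\]
With $b=2/(1-\sigma_2)$, the function $\bar Y=C_2|y|^b$ satisfies $\Delta\bar Y=b(b+N-2)C_2^{1-\sigma_2}\bar Y^{\sigma_2}$. If $T$ is large enough, the comparison principle gives $Y\leq\bar Y$. Thus $v(x_0)=0$. The other statement is symmetric.

\medskip\noindent(iii) Suppose that the assertion fails. After translations, which preserve the bounds on the potentials, we find $\beta_n\to-\infty$, $\eta_n\to0$ and solutions $(u_n,v_n)$ such that
\[
\sup_{B_R}u_n\geq m,\qquad\sup_{B_R}v_n\geq m,\qquad\min\{u_n,v_n\}\leq\eta_n^2\delta_n\quad\text{in }B_{2R}.
\]
By (i), they converge locally uniformly to a pair $(u_\infty,v_\infty)$ with $u_\infty v_\infty=0$. So $u_\infty$ is positive at some point of $\overline{B_R}$ and zero at another. Hence there are a ball $D\subset\{u_\infty>0\}$ and a point $x_0\in\partial D\cap B_{2R}$ with $u_\infty(x_0)=0$.

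By (i), \eqref{minor} and \eqref{flin}, the coupling terms tend to zero locally uniformly in $\{u_\infty>0\}$. Therefore $|\Delta u_\infty|\leq C_1u_\infty$ in $D$. If $e$ is the inner unit normal to $D$ at $x_0$, Hopf's lemma gives a constant $c'>0$ such that $u_\infty(x_0+re)\geq c'r$ for small $r>0$.

Choose $r_n\to0$ so slowly that $\|u_n-u_\infty\|_{L^\infty(B_{2R})}=o(r_n)$. Then $u_n(x_0+r_nx)/r_n$ converges to a function $W\geq0$ with $W(0)=0$ and $W(e)\geq c'$. After a fixed rescaling, Lemma \ref{lemscalar} applies in a neighborhood of $x_0$, with $\eta$ a fixed multiple of $\eta_n$. The blow-up multiplies the bounded terms $f_1$ and $C\|f_2\|_{L^\infty}$ by $r_n$, so the blow-ups satisfy an inequality of the form \eqref{scalar}. By Proposition \ref{prorigid}, $W$ is constant, a contradiction.
\end{proof}

\appendix
\section{Reciprocity cannot be dropped}\label{app}

\begin{pro}
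Let $N\geq3$. There is a family of solutions in $B_1$ of
\[
\Delta u_1=\kappa u_1u_2,\qquad\Delta u_2=\kappa'u_2u_3,\qquad\Delta u_3=\kappa'u_2u_3,
\]
with positive constants $\kappa,\kappa'$ and with $0\leq u_i\leq1$, which is not equicontinuous at the origin.
\end{pro}

This system satisfies (A), (G1) and (G2) with $\Lambda=4$. Condition (G3) fails only because $u_1$ does not act on $u_2$.

\begin{proof}
Let $T_\eps$ be the open $\eps$-neighborhood of the ray $\{se_1:s\geq0\}$, with $\eps$ small. The compact set $\{0\}\cup(\overline{B_1}\setminus T_\eps)$ has connected complement. By the harmonic Runge theorem of Walsh \cite{Ga}, there is a harmonic polynomial $h$ with $h(0)>0$ and $h<0$ on $\overline{B_1}\setminus T_\eps$. We normalize it so that $|h|\leq1/2$ in $B_1$.

Choose $\kappa\geq1$ so large that the solution of $\Delta w=\kappa h^+w$ in $B_1$ with $w=1$ on $\partial B_1$ satisfies $w(0)\leq\eps$. Put $\tau=\eps/\kappa$ and $\bar u=\frac12\big(h+\sqrt{h^2+\tau^2}\big)$. Then
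\[
h^+\leq\bar u\leq h^++\tau,\qquad\bar u(\bar u-h)=\frac{\tau^2}4,\qquad\Delta\bar u\leq\frac{|\nabla h|^2}{2\tau}.
\]
For large $\kappa'$, the functions $h^+$ and $\bar u$ are therefore a subsolution and a supersolution of $\Delta u_2=\kappa'u_2(u_2-h)$ in $B_1$. Let $u_2$ be a solution between them, and put $u_3=u_2-h$. Finally, let $u_1$ solve $\Delta u_1=\kappa u_1u_2$ with $u_1=1$ on $\partial B_1$.

Since $u_2\geq h^+$, we have $u_1(0)\leq w(0)\leq\eps$. In $B_1\setminus\overline{T_\eps}$ we have $\Delta u_1\leq\kappa\tau=\eps$. Hence $u_1\geq\omega_\eps-\eps$ there, where $\omega_\eps$ is the harmonic measure of $\partial B_1\setminus\overline{T_\eps}$ in $B_1\setminus\overline{T_\eps}$. A segment is polar when $N\geq3$, so $\omega_\eps\to1$ at every point of $B_1$ off the ray as $\eps\to0$. Thus $u_1(0)\to0$, while $u_1(x)\to1$ at points $x$ arbitrarily close to the origin.
\end{proof}

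\end{document}
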